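# Analyticity of CR maps without meromorphic extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof of the Coupet–Pinchuk–Sukhov theorem on smooth CR maps with zero-dimensional characteristic variety. Gauss's lemma replaces the meromorphic extension theorems used in earlier proofs.*

**Analyticité des applications CR sans prolongement méromorphe**

**Résumé.** *Nous donnons une preuve courte du théorème de Coupet–Pinchuk–Sukhov sur les applications CR lisses dont la variété caractéristique est de dimension nulle. Le lemme de Gauss y remplace les théorèmes de prolongement méromorphe.*

## 1. Introduction and result

This note gives a simpler proof of the analyticity criterion of Coupet, Pinchuk and Sukhov [CPS1, Théorème A].

We keep their setting. The source is a germ at $p$ of a real analytic hypersurface $X=\{\rho=0\}\subset\mathbb C^n$, with $\rho_{z_n}(p)\ne0$. It is assumed *minimal* at $p$: no germ of complex hypersurface through $p$ lies in $X$. A function on $X$ is called CR if it is $C^\infty$ and is annihilated by the tangent fields
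$$\mathcal L_j=\rho_{\bar z_n}\frac{\partial}{\partial\bar z_j}-\rho_{\bar z_j}\frac{\partial}{\partial\bar z_n},\qquad 1\le j\le n-1 .$$
The target is any germ at $p'$ of a real analytic set $X'=\{\rho'_k(z',\bar z')=0,\ 1\le k\le d\}\subset\mathbb C^{n'}$.

Given a CR map $f:X\to X'$ with $f(p)=p'$, put
$$H_k^\alpha(z')=\mathcal L^\alpha\rho'_k\big(z',\overline{f(z)}\big)\Big|_{z=p},\qquad \mathcal L^\alpha=\mathcal L_1^{\alpha_1}\cdots\mathcal L_{n-1}^{\alpha_{n-1}},\quad\alpha\in\mathbb N^{n-1}.$$
These functions are holomorphic on a fixed neighborhood of $p'$. The germ at $p'$ of their common zero set is the *characteristic variety* $\mathcal V^p(f)$.

**THEOREM A** [CPS1]**.** *If $\mathcal V^p(f)$ has dimension zero, then $f$ is real analytic on $X$ near $p$.*

The theorem contains the reflection principles for (a) diffeomorphisms of Levi nondegenerate hypersurfaces [Le, Pi], (b) diffeomorphisms of essentially finite hypersurfaces [BJT], and (c) maps of finite multiplicity into such hypersurfaces [BR, DF].

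The main step in [CPS1] is a meromorphic extension theorem for certain CR quotients on $X$. Its proof uses boundary uniqueness on sets of positive measure, the Riemann mapping theorem, two applications of Rothstein's theorem on separate meromorphy, and the extension of meromorphic functions to envelopes of holomorphy. A theorem of Bedford and Bell [BB] then gives analyticity. The later proofs of Damour [Da], Meylan, Mir and Zaitsev [MMZ], and Merker [Me], which also cover sources of higher codimension, again rest on meromorphic extension.

We show that Theorem A does not need this step. We study the minimal polynomial of each component of $f$ on one *open side* of $X$. There it divides a monic polynomial with real analytic coefficients, so Gauss's lemma shows that it has no poles (Lemma 2). The last step also has a direct proof (Lemma 3), so [BB] is not used. Beyond textbook facts on analytic germs, we quote only Trépreau's one-sided extension theorem, which is also the starting point of [CPS1]. We do not treat the second result of that note, on generic points.

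Several ingredients are borrowed. Reflection along parallel lines comes from [Le, Pi]. The derivation of monic equations in Sections 3 and 4 follows [BJT, BR, CPS1]. Differentiating a minimal polynomial is a device of [Pu, CPS1, CPS2]. Monic equations are already used to control quotients in [BR], and extending symmetric functions across $X$ is familiar from the geometric reflection principle [DF, DP]. Lemma 3 is a special case of results in [Ma, BB], and we prove it by the classical Puiseux expansion with parameters. Our contribution is the shortcut in Lemma 2.

## 2. Holomorphic extension

For a neighborhood $U$ of $p$ in $\mathbb C^n$, set $U^\pm=U\cap\{\pm\rho>0\}$. We always take $U$ small, with $U^\pm$ connected. Let $\mathcal O_p$ be the ring of holomorphic germs at $p$. By Trépreau's theorem [Tr] (see also [MP]), minimality allows us to choose the sign of $\rho$ so that:

* **(T1)** every function holomorphic on some $U^+$ agrees near $p$ with an element of $\mathcal O_p$;
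* **(T2)** every CR germ at $p$ extends holomorphically to some $U^-$, and the extension is $C^\infty$ up to $X$.

Property (T2) follows from (T1), since a CR germ is a difference of functions holomorphic on the two sides and smooth up to $X$ [AH]. The sign of $\rho$ has no effect on $\mathcal V^p(f)$.

Let $\mathcal B$ be the ring of germs at $p$ of functions on $\{\rho\ge0\}$ that are

* $C^\infty$ up to $X$, and
* real analytic on $\{\rho>0\}$ and holomorphic there in the variable $z_n$.

It is an integral domain, because $U^+$ is connected. It is stable under every $\partial/\partial\bar z_j$ and under substitution into holomorphic functions. We call $b|_X$ the *trace* of $b\in\mathcal B$. Since $\partial b/\partial\bar z_n=0$, we have
$$\mathcal L_j(b|_X)=\rho_{\bar z_n}\,\frac{\partial b}{\partial\bar z_j}\quad\text{on }X.\tag{1}$$

**LEMMA 1.**

*(i) If $b\in\mathcal B$ is nonzero, then the zeros of its trace are nowhere dense in a neighborhood of $p$ in $X$.*

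*(ii) The conjugate of a CR germ is a trace, and each $\mathcal L_j$ takes traces to traces.*

*Proof.* Write $z=({}'z,z_n)$. Near $p$, each complex line ${}'z=\text{const}$ meets $X$ transversally along a real analytic arc.

(i) Represent $b$ on $U^+\cup(X\cap U)$, and suppose that it vanishes on $X$ near some $q\in X\cap U$. By the Schwarz reflection principle on each line, $b$ vanishes on $U^+$ near $q$. Being real analytic, it vanishes on all of $U^+$.

(ii) Solve $\rho=0$ in the form $\bar z_n=\theta(z,\overline{{}'z})$ with $\theta$ holomorphic, and put
$$\sigma(z)=\Big({}'z,\ \overline{\theta(z,\overline{{}'z})}\Big).$$
The map $\sigma$ is real analytic, and on each line it is the Schwarz symmetry in the corresponding arc. So it fixes $X$ pointwise, exchanges the two sides, and is antiholomorphic in $z_n$. If $G$ is the extension of a CR germ $g$ given by (T2), then $\overline{G\circ\sigma}$ lies in $\mathcal B$ and has trace $\bar g$.

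Substituting $\theta$ for $\bar z_n$ in $\rho_{\bar z_n}$ shows that $\rho_{\bar z_n}|_X$ is a trace. The second assertion now follows from (1). ∎

**LEMMA 2.** *Let $u$ be a CR germ at $p$, and suppose that $Q(u)=0$ on $X$ for some monic $Q\in\mathcal B[T]$. Then $P(u)=0$ on $X$ near $p$ for some monic $P\in\mathcal O_p[T]$ whose discriminant is not identically zero.*

*Proof.* Let $K$ be the fraction field of $\mathcal B$. By Lemma 1(i), each element of $K$ defines a smooth function on a dense open subset of $X$ near $p$. The polynomials $R\in K[T]$ such that $R(u)=0$ on a set of this kind form a proper ideal containing $Q$. Let $P$ be its monic generator. Since $R(u)^2=0$ implies $R(u)=0$, the polynomial $P$ has no repeated factor. Hence its discriminant is nonzero in $K$.

Apply $\mathcal L_j$ to $P(u)=0$. By (1) and $\mathcal L_ju=0$, the polynomial $\partial P/\partial\bar z_j$ belongs to the ideal. Its degree is less than that of $P$, so it is zero. Thus
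$$\partial P/\partial\bar z_j=0\quad(1\le j\le n),\qquad Q=PS\quad\text{with }S\in K[T]\text{ monic},\tag{2}$$
where the case $j=n$ holds by the definition of $\mathcal B$.

Let $\psi\in\mathcal B\setminus\{0\}$ be a common denominator for $P$ and $S$. Choose $U$ so that the finitely many germs involved are represented on $U^+$ and (2) holds on the dense open set $U^+\cap\{\psi\neq0\}$.

Fix any $q\in U^+$. The ring $\mathcal R_q$ of complex-valued real analytic germs at $q$ is a ring of convergent power series in $2n$ variables, so it is factorial. The germ of $\psi$ at $q$ is nonzero. Therefore $Q=PS$ is a factorization of the monic polynomial $Q\in\mathcal R_q[T]$ into monic factors over the fraction field of $\mathcal R_q$. By Gauss's lemma, $P\in\mathcal R_q[T]$.

So the coefficients of $P$ extend real analytically to all of $U^+$. They are holomorphic there by (2), and they extend to elements of $\mathcal O_p$ by (T1). By continuity, these extensions agree with the original coefficients on $X\cap\{\psi\ne0\}$ near $p$. Hence $P(u)=0$ on a dense subset of $X$ near $p$, and so everywhere on $X$ near $p$. ∎

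**LEMMA 3.** *A CR germ $u$ that satisfies the conclusion of Lemma 2 is real analytic.*

*Proof.* Take real analytic coordinates $x\in\mathbb R^{2n-1}$ on $X$, centered at $p$. The coefficients of $P|_X$ and its discriminant $\Delta$ become convergent power series in $x$, which we also evaluate at complex $x$. We have $\Delta\not\equiv0$, because a nonzero holomorphic germ cannot vanish on a real hypersurface. Let $\sum u_m$ be the Taylor series of $u$ at $0$, with $u_m$ homogeneous of degree $m$.

Let $\Delta_k$ be the first nonzero homogeneous term of $\Delta$, and choose a real vector $v_0$ with $\Delta_k(v_0)\ne0$. Put $N=(\deg P)!$ and $\Omega=\{v\in\mathbb C^{2n-1}:|v-v_0|<r\}$. Since $\Delta(tv)=t^k(\Delta_k(v)+O(t))$, we can choose $r$ and $\varepsilon$ so small that the roots of $P(tv,\cdot)$ are distinct and bounded for $0<|t|<\varepsilon^N$, $v\in\Omega$.

This domain has fundamental group $\mathbb Z$, so the substitution $t=s^N$ makes the roots single-valued. Being bounded, they extend holomorphically to $\{|s|<\varepsilon\}\times\Omega$. On the connected set where $0<s<\varepsilon$ and $v\in\Omega$ is real, the continuous function $u(s^Nv)$ must coincide with one of them:
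$$u(s^Nv)=\sum_{l\ge0}c_l(v)s^l .\tag{3}$$
Here $c_l$ is holomorphic on $\Omega$, and $|c_l|\le C\varepsilon^{-l}$ by Cauchy's inequalities. Taylor's formula in $s$ gives $c_{Nm}=u_m$, and $c_l=0$ when $N\nmid l$. These identities hold for real $v$, hence on all of $\Omega$.

For $|w|<r$, the maximum principle and homogeneity give
$$|u_m(w)|\le\max_{|\lambda|=1}|u_m(w+\lambda v_0)|=\max_{|\lambda|=1}|u_m(v_0+w/\lambda)|\le C\varepsilon^{-Nm}.$$
So $\sum u_m$ converges near $0$ to a real analytic function $g$. By (3), $u=g$ on an open truncated cone with vertex $0$.

The real analytic functions $\mathcal L_jg$ vanish on this cone, so $g$ is CR. By Lemma 1(ii), $\overline{u-g}$ is a trace. It vanishes on open sets arbitrarily close to $p$, so $u=g$ near $p$ by Lemma 1(i). ∎

## 3. Systems of analytic equations

**PROPOSITION 4.** *Let $b\in\mathcal B^M$. Let $\Phi(w,z')$ be a holomorphic map near $(b(p),p')\in\mathbb C^M\times\mathbb C^{n'}$ such that $p'$ is an isolated zero of $\Phi(b(p),\cdot)$. If a CR map $f$ satisfies $f(p)=p'$ and $\Phi(b,f)=0$ on $X$, then $f$ is real analytic near $p$.*

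*Proof.* The analytic set $\{\Phi=0\}$ meets $\{w=b(p)\}$ at the isolated point $(b(p),p')$. By the standard consequence of the Weierstrass preparation theorem [BER, Chapter 5], there are monic polynomials $Q_j(w,T)$, $1\le j\le n'$, with coefficients holomorphic near $b(p)$, such that $Q_j(w,z'_j)=0$ on $\{\Phi=0\}$ near that point.

Then $Q_j(b,T)$ is a monic element of $\mathcal B[T]$ that annihilates $f_j$ on $X$ near $p$. Lemmas 2 and 3 apply to $u=f_j$. ∎

## 4. Proof of the theorem

An intersection of analytic sets is locally a finite intersection. Hence, for some $\ell$, the point $p'$ is an isolated common zero of the functions $H_k^\alpha$ with $|\alpha|\le\ell$. By Lemma 1(ii), the family $(\mathcal L^\beta\bar f)_{|\beta|\le\ell}$ is the trace of some $b\in\mathcal B^M$. The chain rule gives functions $\Phi_k^\alpha$, holomorphic near $(b(p),p')$, such that
$$\mathcal L^\alpha\rho'_k\big(z',\overline{f(z)}\big)=\Phi^\alpha_k(b(z),z'),\qquad z\in X,\quad|\alpha|\le\ell .$$
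In particular, $\Phi_k^\alpha(b(p),\cdot)=H_k^\alpha$.

Since $\mathcal L_jf=0$ and $f(X)\subset X'$, the same computation gives
$$\Phi_k^\alpha(b,f)=\mathcal L^\alpha\big[\rho'_k(f,\bar f)\big]=0\quad\text{on }X.$$
Proposition 4, applied to $\Phi=(\Phi_k^\alpha)_{|\alpha|\le\ell,\,k\le d}$, proves Theorem A. ∎
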